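\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\Ext{\operatorname{Ext}}\def\Hom{\operatorname{Hom}}\def\End{\operatorname{End}}
\def\Tor{\operatorname{Tor}}\def\io{\operatorname{io}}\def\gr{\operatorname{gr}}
\def\GK{\operatorname{GKdim}}\def\id{\operatorname{Id}}
\def\D{\Delta}\def\e{\epsilon}\def\O{\mathcal O}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Prime regular Hopf algebras of GK-dimension two]{Classification of prime regular Hopf algebras of GK-dimension two with infinite integral order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the affine noetherian prime Artin--Schelter regular Hopf algebras of GK-dimension and global dimension two whose integral order is infinite. They form four explicit families. When the integral order is finite and there are infinitely many finite dimensional simple modules, we prove that the algebra is PI. It follows that 1) every non-PI member of the class with infinitely many finite dimensional simple modules is pointed, and 2) such a Hopf algebra need not be generated by group-like and skew-primitive elements.
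\end{abstract}
\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $0$.

The prime regular Hopf algebras of GK-dimension one are known. Lu, Wu and Zhang \cite{LWZ} introduced the homological integral and proved that its order $\io(H)$ is the PI-degree of such an algebra. Brown and Zhang \cite{BZ} classified them under a condition on the integral, and Wu, Liu and Ding \cite{WLD} removed that condition and found the non-pointed algebras $D(m,d,\xi)$.

In GK-dimension two the classification results concern domains. Goodearl and Zhang \cite{GZ} listed the affine Hopf domains with $\Ext^1_H(k,k)\neq0$, and Wang, Zhang and Zhuang \cite{WZZ} found examples without this property; see the survey \cite{BZs}. Dimension one shows that much is lost by restricting to domains, since only two algebras in the list of \cite{WLD} are domains. Already in \cite{LWZ} it was asked how the integral could be used for regular Hopf algebras of GK-dimension two.

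We study prime Hopf algebras in this dimension, under the hypothesis

\smallskip
\noindent(\textbf H) \emph{$H$ is an affine noetherian prime Hopf algebra of GK-dimension two, and is Artin--Schelter regular of global dimension two.}
\smallskip

\noindent Such an algebra need not be PI, and its integral may have infinite order. We prove that these are the same phenomenon, as soon as $H$ has infinitely many finite dimensional simple modules. We then determine all the algebras that occur.

As a first step we construct four families,
$$A(\Gamma,\psi,g),\qquad U(n,t,\xi),\qquad C^-(n,\omega,\gamma),\qquad C^+(n,\omega,\gamma).$$
The first two are obtained by standard constructions. The domains among the first three are the non-PI algebras of \cite{GZ}. The last two are Ore extensions of generalized Liu algebras. For $n=2$ they should be compared with the Borel parts of the Jordanian quantizations of $\mathfrak{osp}(1|2)$ in \cite{CK,ACS}; for $n>2$ we do not know them from the literature. The family $C^+$ is not generated by group-like and skew-primitive elements.

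Our main result (Theorem \ref{main}) has two parts. \emph{If $H$ satisfies {\rm(H)} and $\io(H)=\infty$, then $H$ belongs to one of the four families. If $\io(H)<\infty$ and $H$ has infinitely many finite dimensional simple modules, then $H$ is PI.} No assumption is made on the coradical.

The plan of the proof is the following. If $\io(H)=\infty$, the characters of $H$ form an algebraic group of dimension one. As in \cite{GZ}, we let its identity component act on $H$ by winding automorphisms. Apart from one case that is settled directly, the invariants form a prime regular Hopf algebra $K$ of GK-dimension one, so that \cite{WLD} applies. We then rebuild $H$ from $K$. If $\io(H)<\infty$, a finite extension of $H$ is Calabi--Yau, and we deform one of its simple modules in two parameters.

Two questions are left open. We do not list the PI algebras satisfying (H). We also do not know whether an algebra satisfying (H) can have only finitely many finite dimensional simple modules; no example is known to us.

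The paper is arranged as follows. Section 2 collects known results, and Section 3 contains some coalgebra computations. The four families are constructed in Section 4. Section 5 treats finite integral order. The Hopf subalgebra $K$ is introduced in Section 6. Sections 7 and 8 treat the group-like and the primitive case, and the main theorem closes Section 8.

\section{Preliminaries}

We refer to \cite{Mo} for Hopf algebras and to \cite{KL} for GK-dimension. We write $\D(h)=h_1\otimes h_2$ and $H^+=\ker\e$. Modules are left modules, and characters are identified with one-dimensional modules.

\subsection{Ring theory}
An affine algebra of GK-dimension at most one is PI \cite{SSW}. If $H$ satisfies (H), every nonzero ideal contains a regular element. Hence
\begin{equation}\label{factor}
\GK H/I\leqslant1\quad\text{for every nonzero ideal }I.
\end{equation}

\begin{lemma}\label{center}
If $H$ satisfies {\rm(H)} and has a central element $c$ transcendental over $k$, then $H$ is PI.
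\end{lemma}
\begin{proof}
$H$ embeds in $H\otimes_{k[c]}k(c)$. For a finite dimensional subspace $V\ni1$ we have $(n+1)\dim_{k(c)}k(c)V^n\leqslant\dim_k(V+kc)^{2n}$. So this affine $k(c)$-algebra has GK-dimension at most one.
\end{proof}

We also use three facts about a Hopf algebra $K$.
\begin{enumerate}
\item[(F1)] The global dimension of $K$ is the projective dimension of $k$ \cite{LL}.
\item[(F2)] If $K$ is noetherian of finite GK-dimension, it is affine \cite[Corollary 0.3]{HTWZ}.
\item[(F3)] If $K$ is affine, noetherian, PI and of finite global dimension, then it is a finite product of prime algebras and $\io(K)<\infty$ \cite[Lemma 5.3]{LWZ}.
\end{enumerate}

\subsection{Homological integrals}
Let $H$ satisfy (H). Its antipode is bijective \cite{Sk}. Artin--Schelter (AS) regularity says that $\Ext^i_H(k,H)$ vanishes for $i\neq2$ and is one-dimensional for $i=2$, on both sides. Let $\chi$ be the character by which $H$ acts on $\Ext^2_H(k,H)$. The \emph{integral order} $\io(H)$ is the order of $\chi$ under convolution.

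Since $k$ has a finite resolution by finitely generated projective modules, we have $\Ext^i_H(k,N)\cong\Tor^H_{2-i}(\chi,N)$. Thus
\begin{equation}\label{PD}
\Ext^i_H(k,N)^*\cong\Ext^{2-i}_H(N,\chi).
\end{equation}
Tensoring with a character $\lambda$ on either side shows that $\Ext^2_H(\lambda,\lambda')\neq0$ exactly when $\lambda'=\lambda\chi$, and exactly when $\lambda'=\chi\lambda$. So $\chi$ commutes with all characters.

An algebra $\Lambda$ is \emph{twisted Calabi--Yau} of dimension $d$ if it has a finite resolution by finitely generated projective bimodules and $\Ext^*_{\Lambda^e}(\Lambda,\Lambda^e)$ is $\Lambda^\mu$, placed in degree $d$, for an automorphism $\mu$. It is \emph{Calabi--Yau} if we can take $\mu=\id$. For noetherian Hopf algebras with bijective antipode, the twisted Calabi--Yau property is equivalent to AS-regularity \cite[Lemma 1.3]{RRZ}.

Let $\Xi^l,\Xi^r$ be the left and right winding automorphisms of $\chi$. By \cite{BZd}, $\mu=S^2\Xi^l$, and $S^4$ differs from $\Xi^r(\Xi^l)^{-1}$ by an inner automorphism. As $S^2,\Xi^l,\Xi^r$ commute,
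\begin{equation}\label{inner}
\io(H)<\infty\ \Longrightarrow\ \text{some positive power of $\mu$ is inner.}
\end{equation}

For finite dimensional modules put $e(M,N)=\sum_i(-1)^i\dim\Ext^i(M,N)$. This \emph{Euler form} is additive in each variable. It is an alternating sum of ranks of idempotent matrices, so it is locally constant in algebraic families.

\subsection{Known examples}\label{known}

\noindent$\bullet$ \emph{Taft type.} Let $n\geqslant1$, $0\leqslant t<n$, and let $\xi$ be a primitive $n$th root of $1$. The algebra $H(n,t,\xi)$ is generated by a group-like $h$ and an element $y$ with
$$h^n=1,\qquad yh=\xi hy,\qquad \D(y)=y\otimes g+1\otimes y\quad(g=h^t).$$
Its center is $k[y^n]$. For $n=1$ it is $k[y]$.

\noindent$\bullet$ \emph{Liu type.} Let $n,\omega\geqslant1$ and let $\gamma$ be a primitive $n$th root of $1$. The algebra $B(n,\omega,\gamma)$ is generated by central group-likes $z^{\pm1}$, a group-like $g$ and an element $y$ with
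$$yg=\gamma gy,\qquad y^n=1-z^\omega=1-g^n,\qquad\D(y)=y\otimes g+1\otimes y.$$
Its center is $k[z^{\pm1}]$. For $n=1$ it is $k[z^{\pm1}]$.

\noindent$\bullet$ \emph{Dihedral type.} These are the infinite dihedral group algebra $k\mathbb D$ and the algebras $D(m,d,\xi)$ with $m\geqslant2$. We need the following properties; see \cite[Section 4]{WLD} and the proof of \cite[Proposition 1.17]{BZs}. Such an algebra $K$ has a $\mathbb Z/2$-grading $K_+\oplus K_-$ by subcoalgebras. The even part is $k[z^{\pm1}]$, respectively $B(m,md,\xi^2)$. The center of $K$ is $k[z+z^{-1}]$. In $D(m,d,\xi)$ the element $y$ is normal and is part of a basis over $k[z^{\pm1}]$.

\begin{theorem}[{\cite[Theorem 8.3]{WLD}}]\label{wld}
An affine prime Hopf algebra of GK-dimension one and finite global dimension is of Taft, Liu or dihedral type.
\end{theorem}

\section{Some coalgebra computations}

In this section $K$ is of Taft or Liu type. Then $yg=\gamma gy$, where $\gamma=\xi^t$ in Taft type. Let $m$ be the order of $\gamma$. So $m=n$ in Liu type, while $g$ has order $m$ in Taft type. Write $[l]=1+\gamma+\dots+\gamma^{l-1}$ and
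$$W=\frac{[m-1]!}{1-\gamma}\sum_{l=1}^{m-1}\frac{y^l\otimes g^ly^{m-l}}{[l]!\,[m-l]!}\quad(m\geqslant2),\qquad W=0\quad(m=1).$$

\begin{lemma}\label{Wy}
$[W,\D(y)]=y\otimes gy^m-y^m\otimes g^my$.
\end{lemma}
\begin{proof}
Both sides vanish if $m=1$. Let $m\geqslant2$, and suppose first that $yg=qgy$ with $q$ an indeterminate. The $q$-binomial formula gives
$$\D(y)^m=y^m\otimes g^m+1\otimes y^m+[m]_q!\,W_q,\qquad W_q=\sum_{l=1}^{m-1}\frac{y^l\otimes g^ly^{m-l}}{[l]_q!\,[m-l]_q!}.$$
The left side commutes with $\D(y)=y\otimes g+1\otimes y$. Therefore
$$[m]_q!\,[W_q,\D(y)]=(1-q^m)(y\otimes gy^m-y^m\otimes g^my).$$
Cancel $[m]_q$ and put $q=\gamma$.
\end{proof}

For a group-like $a$ put $d_a(u)=\D(u)-u\otimes a-1\otimes u$ and $P_a=\ker d_a$. Call $w\in K\otimes K$ an \emph{$a$-cocycle} if
$$w\otimes a+(\D\otimes\id)(w)=1\otimes w+(\id\otimes\D)(w).$$
The spaces $P_a/k(1-a)$ and $\{a\text{-cocycles}\}/d_a(K)$ are the first and second Ext groups between the comodules defined by $1$ and $a$. We denote them by $\mathrm H^1_a$ and $\mathrm H^2_a$.

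\begin{lemma}\label{coh}
{\rm(a)} $P_a$ is spanned by $1-a$, by $y$ if $a=g$, and in Taft type by $y^m$ if $a=1$.

{\rm(b)} In Taft type assume $a=1$. If $m\geqslant2$ and $a=g^m$, the class of $W$ is a basis of $\mathrm H^2_a$. Otherwise $\mathrm H^2_a=0$.
\end{lemma}
\begin{proof}
Let $C$ be the span of the $by^i$ with $b$ group-like and $0\leqslant i<m$. If $m=1$, then $C$ is cosemisimple. If $m\geqslant2$, identify $by^i/[i]!$ with the path of length $i$ starting at $b$ in the quiver with arrows $b\to bg$. Then $C$ is the span of the paths of length $<m$ in the path coalgebra, and $\mathrm H^1_a(C)$ is spanned by the arrows from $1$ to $a$.

The path coalgebra is hereditary. So every $a$-cocycle of $C$ is $d_a(u)$ for a combination $u$ of paths. We have $d_a(u)\in C\otimes C$ exactly when every path of length $\geqslant m$ in $u$ has length $m$ and goes from $1$ to $a$. Such a path exists only for $a=g^m$, and $d_a$ sends it to a nonzero multiple of $W$, which is not in $d_a(C)$.

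In Liu type $K=C$. In Taft type $y^m$ is primitive and $K\cong C\otimes k[y^m]$ as coalgebras. The cohomology of the coalgebra $k[y^m]$ is $k$ in degrees $0$ and $1$ and vanishes above. Since $\mathrm H^1_1(C)=0$, the K\"unneth formula finishes the proof.
\end{proof}

\section{New examples}

\subsection{Definition of the four families}
Let $\Gamma$ be a finitely generated abelian group of rank one, $\psi:\Gamma\to k^\times$ an injective character, and $g\in\Gamma$. The Hopf algebra $A(\Gamma,\psi,g)$ is the bosonization generated by $k\Gamma$ and $y$ with
$$ay=\psi(a)ya\quad(a\in\Gamma),\qquad\D(y)=y\otimes g+1\otimes y.$$

The other three families are Ore extensions $K[x;\delta]$ with $\e(x)=0$ and
\begin{equation}\label{Dx}
\D(x)=x\otimes\kappa+1\otimes x+w.
\end{equation}
Coproducts of this shape appear in \cite{BOZZ}.

\noindent$\bullet$ $U(n,t,\xi)$. Here $K=H(n,t,\xi)$, $\kappa=1$, $w=0$, and $\delta(h)=0$, $\delta(y)=y$.

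\noindent$\bullet$ $C^-(n,\omega,\gamma)$, $n\geqslant1$. Here $K=B(n,\omega,\gamma)$, $\kappa=g^{-n}$, $w=0$, and
$$\delta(z)=\tfrac n\omega z(\kappa-1),\qquad\delta(g)=g(\kappa-1),\qquad\delta(y)=-y.$$

\noindent$\bullet$ $C^+(n,\omega,\gamma)$, $n\geqslant2$. Here $K=B(n,\omega,\gamma)$, $\kappa=g^{n}$, $w=W$, and
$$\delta(z)=\tfrac n\omega z(\kappa-1),\qquad\delta(g)=g(\kappa-1),\qquad\delta(y)=\kappa y.$$

\subsection{They are Hopf algebras}

\begin{proposition}\label{ex}
Each of these algebras is a pointed Hopf algebra satisfying {\rm(H)}. It is not PI, and it has infinitely many characters.
\end{proposition}
\begin{proof}
Consider the last three families. Each $\delta$ multiplies the generators by central elements, so it respects the commutation relations. It also respects $g^n=z^\omega$ and $y^n=1-g^n$, because $\delta(1-g^n)=-ng^n(\kappa-1)$ equals $-ny^n$ for $C^-$ and $n\kappa y^n$ for $C^+$. Clearly $\e\delta=0$.

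Since $\kappa$ is central in $K$, formula \eqref{Dx} extends $\D$ to an algebra map exactly when
\begin{equation}\label{comp}
\D\delta(b)=\delta(b_1)\otimes\kappa b_2+b_1\otimes\delta(b_2)+[w,\D(b)]\qquad(b\in K).
\end{equation}
Both sides are derivations along $\D$, so it suffices to check generators. For $U$ this is clear. In Liu type $W$ commutes with $a\otimes a$ for every group-like $a$, and \eqref{comp} holds for $z$ and $g$. For $b=y$ it reads
\begin{equation}\label{compy}
d_{\kappa g}(\delta(y))=y\otimes g(\kappa-1)+[w,\D(y)].
\end{equation}
We have
\begin{equation}\label{dy}
d_{\kappa g}(y)=-y\otimes g(\kappa-1),\qquad d_{\kappa g}(\kappa y)=(\kappa-1)\otimes\kappa y.
\end{equation}
The first formula settles $C^-$. For $\kappa=g^n$ we have $y^n=1-\kappa$, and Lemma \ref{Wy} becomes
\begin{equation}\label{Wy2}
[W,\D(y)]=-y\otimes g(\kappa-1)+(\kappa-1)\otimes\kappa y.
\end{equation}
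This settles $C^+$.

Coassociativity on $x$ is the cocycle condition on $w$, and the counit axiom is clear. The degree in $x$ gives a coalgebra filtration starting with $K$. So the bialgebra is pointed and its group-likes lie in $K$. They are invertible, hence there is an antipode.

All four families are Ore extensions of AS-regular Hopf algebras of dimension one. They are therefore affine, noetherian, and twisted Calabi--Yau of dimension two \cite{LWW}. Their GK-dimension is two; for $K[x;\delta]$ see \cite[Proposition 3.5]{KL}. The algebra $K[x;\delta]$ is prime because $K$ is. The algebra $A(\Gamma,\psi,g)$ is prime because $y$ permutes the minimal primes of $k\Gamma$ transitively.

Finally, $A(\Gamma,\psi,g)$ contains a quantum plane whose parameter is not a root of unity, and $K[x;\delta]$ contains $Z(K)[x;\delta]$ with $\delta(Z(K))\neq0$. These subalgebras are not PI. There is a Hopf quotient $k\Gamma$, respectively $k[x]$, which supplies the characters.
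\end{proof}

\subsection{Properties}

\begin{proposition}\label{notgen}
$C^+(n,\omega,\gamma)$ is not generated by group-like and skew-primitive elements. Members of different families are not isomorphic.
\end{proposition}
\begin{proof}
Let $\theta(bx^i)=\e(b)\delta_{i,1}$ for $b\in K$. The map $u\mapsto u_1\theta(u_2)$ is a derivation which kills $K$ and sends $x$ to $1$, so it is $d/dx$. If $\D(u)=u\otimes a+1\otimes u$ with $a$ group-like, then $du/dx=\theta(u)$. Thus $u\in\theta(u)x+K$. If $\theta(u)\neq0$, comparison with \eqref{Dx} gives $a=\kappa$ and $W\in d_\kappa(K)$, contrary to Lemma \ref{coh}. So all skew-primitive elements lie in $K$.

This separates $C^+$ from the other families. Only $U$ has finitely many group-likes, and only $A$ has a diagonalizable group of characters.
\end{proof}

\section{Finite integral order}

In this section $H$ satisfies (H), $\io(H)<\infty$, and $H$ has infinitely many finite dimensional simple modules up to isomorphism.

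\begin{lemma}\label{CY}
$H$ lies in a Calabi--Yau algebra $\Lambda$ of dimension two which is a finite free $H$-module.
\end{lemma}
\begin{proof}
The algebra $\Lambda'=H[u^{\pm1};\mu]$ is Calabi--Yau of dimension three \cite[Theorem 1.1]{GK}. By \eqref{inner}, $\mu^r$ is conjugation by a unit $v_0$ for some $r\geqslant1$. The $\mu^i(v_0)$ are central multiples of $v_0$, and $\mu^r(v_0)=v_0$. So $v=v_0\mu(v_0)\cdots\mu^{r-1}(v_0)$ is fixed by $\mu$ and induces $\mu^N$, where $N=r^2$. Then $u^Nv^{-1}-1$ is central and regular in $\Lambda'$. Let $\Lambda=\bigoplus_{i<N}Hu^i$ be the quotient by this element.

The element $\frac1N\sum_iu^i\otimes u^{-i}$ splits the bimodule map $\Lambda\otimes_H\Lambda\to\Lambda$. Hence $\Lambda$, like $H$, has a resolution $P_2\to P_1\to P_0$ by finitely generated projective bimodules.

The bimodule $\Tor^{\Lambda'}_q(\Lambda,\Lambda)$ is $\Lambda$ for $q=0,1$ and zero otherwise. There is a change of rings spectral sequence
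$$\Ext^p_{\Lambda^e}(\Tor^{\Lambda'}_q(\Lambda,\Lambda),\Lambda^e)\Longrightarrow\Ext^{p+q}_{\Lambda'^e}(\Lambda',\Lambda^e)\cong\Tor^{\Lambda'}_{3-p-q}(\Lambda,\Lambda).$$
It shows that $\Ext^p_{\Lambda^e}(\Lambda,\Lambda^e)$ is zero for $p<2$ and is $\Lambda$ for $p=2$.
\end{proof}

The algebra $\Lambda$ is affine of GK-dimension two. By induction of modules it has infinitely many finite dimensional simple modules. For finite dimensional $\Lambda$-modules, $\Ext^i(M,N)^*\cong\Ext^{2-i}(N,M)$.

\begin{lemma}\label{selfext}
Some finite dimensional simple $\Lambda$-module $M$ has $\Ext^1(M,M)\neq0$.
\end{lemma}
\begin{proof}
We first make an estimate of Golod--Shafarevich type. Take a finite set of pairwise non-isomorphic finite dimensional simple modules $S$. Let $I$ be their common annihilator and $C$ the symmetric matrix $(\dim\Ext^1(S,S'))$. Let $a_j$ be the vector of composition multiplicities of $X_j=\Lambda/I^j$. For $j\geqslant1$,
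$$\dim\Ext^1(X_j,S)=\dim\Hom(I^j/I^{j+1},S)=(a_{j+1}-a_j)_S,$$
$$\dim\Ext^2(X_j,S)=\dim\Hom(S,X_j)\geqslant(a_j-a_{j-1})_S.$$
Since $e(X_j,S)=(2a_j-Ca_j)_S$, we obtain $a_{j+1}\geqslant Ca_j-a_{j-1}$.

Suppose $C$ has spectral radius $\rho>2$. Pairing with a Perron eigenvector gives a nondecreasing positive sequence with $s_{j+1}\geqslant\rho s_j-s_{j-1}\geqslant(\rho-1)s_j$. So $\dim X_j$ grows exponentially. On the other hand, choose a finite dimensional subspace $F\ni1$ with $F+I=\Lambda$ which contains generators of the left ideal $I$. Then $\Lambda=F^j+I^j$, so $\dim X_j$ is polynomially bounded. Hence $\rho\leqslant2$.

A star with five edges has spectral radius $\sqrt5$. So each simple module has nonzero extensions with at most four others. If none had a self-extension, we could choose infinitely many $S_i$ with $e(S_i,S_j)=2\delta_{ij}$.

But the Euler form has finite rank. Indeed, let $\sum_lr_l\otimes r_l'\in\Lambda^e$ be the alternating sum of the traces of idempotent matrices defining the $P_i$. Then $e(M,N)$ is the trace of this element on $\Hom_k(M,N)$, that is, $\sum_l\operatorname{tr}_N(r_l)\operatorname{tr}_M(r_l')$.
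\end{proof}

\begin{theorem}\label{PI}
$H$ is PI.
\end{theorem}
\begin{proof}
Take $M$ as in Lemma \ref{selfext} and put $n=\dim M$. Let $\operatorname{Spec}R$ be a connected affine open neighborhood of $M$ in the scheme of simple representations $\Lambda\to M_n(k)$. We show that it is smooth. This is a known feature of Calabi--Yau algebras of dimension two (cf.\ \cite{BGV}), and we include an argument.

For an $R$-module $N$, the space $M_n(N)$ is a $\Lambda$-bimodule. The map $\Lambda\otimes R\to M_n(R)$ is onto. So the Hochschild cohomology groups are
$$\mathrm{HH}^0(\Lambda,M_n(N))=N,\qquad\mathrm{HH}^2(\Lambda,M_n(N))=M_n(N)/[\Lambda,M_n(N)]=N.$$
These are exact functors of $N$, and the higher groups vanish. By the long exact sequence, $\mathrm{HH}^1(\Lambda,M_n(N))$ is exact in $N$. Hence so is $\operatorname{Der}(\Lambda,M_n(N))=\Hom_R(\Omega_{R/k},N)$. Thus $\Omega_{R/k}$ is projective, which in characteristic $0$ implies that $R$ is smooth. Its dimension is $n^2-1+s$, where $s=\dim\Ext^1(M,M)$.

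Orbits have dimension $n^2-1$ and $s>0$. So there are non-isomorphic simple modules $M',M''$ in $\operatorname{Spec}R$. Then $2-s=e(M,M)=e(M',M'')\leqslant0$, and $s\geqslant2$.

The image $\bar\Lambda$ of $\Lambda$ in $M_n(R)$ is an affine prime algebra of PI-degree $n$. The traces of its elements lie in the center of its quotient ring, and they separate the orbits. That center therefore has transcendence degree at least two, so $\GK\bar\Lambda\geqslant2$. As $\bar\Lambda$ is a finite $H$-module, \eqref{factor} shows that $H$ embeds in $\bar\Lambda$.
\end{proof}

\section{The Hopf subalgebra $K$}

From now on $H$ satisfies (H) and $\io(H)=\infty$. By (F3), $H$ is not PI. Let $J$ be the ideal generated by all commutators. It is a nonzero Hopf ideal, and $H/J=\O(T)$ for the algebraic group $T$ of characters. By \eqref{factor}, $\dim T\leqslant1$. The element $\chi\in T$ is central and has infinite order. So $\dim T=1$, and the identity component $T^0$ is central, since it lies in the closure of $\langle\chi\rangle$.

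\begin{definition}
We call $H$ \emph{group-like} if $\O(T^0)=k[v^{\pm1}]$ with $v$ group-like, and \emph{primitive} if $\O(T^0)=k[v]$ with $v$ primitive.
\end{definition}

Let $\sigma(a)=\chi(a_1)a_2$ for $a\in\O(T)$. Let $\gr H=\bigoplus_jJ^j/J^{j+1}$, a graded Hopf algebra.

\begin{proposition}\label{gr}
We have $\bigcap_jJ^j=0$. There are an element $y$ of degree one and a group-like $g\in\O(T)$ such that
$$\gr H=\bigoplus_{j\geqslant0}y^j\O(T),\qquad ay=y\sigma(a),\qquad\D(y)=y\otimes g+1\otimes y,$$
and each $y^j\O(T)$ is free of rank one.
\end{proposition}
\begin{proof}
By Radford's theorem $\gr H=R\#\O(T)$, where $R$ is generated by $V=R_1\cong J/JH^+$. The right $\O(T)$-module $J/J^2$ is finitely generated and free of rank $\dim V$, so $\dim V<\infty$.

Let $N$ be a finite dimensional $\O(T)$-module. As $T$ is a smooth curve, the five-term sequence reduces to
$$0\to\Ext^1_{\O(T)}(k,N)\to\Ext^1_H(k,N)\to\Hom(V,N)\to0,$$
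and its first term has the same dimension as $\Hom(k,N)$. With \eqref{PD} this gives
$$e(k,N)=\dim\Hom(N,\chi)-\dim\Hom(V,N).$$
So $\lambda\mapsto e(k,\lambda)$ has finite support on $T$. Being locally constant, it is zero, and $e(k,N)=0$ for all $N$. Taking $N=\lambda$ shows that $V$ is cyclic and supported at $\chi$. Taking $N=V$ then gives $\dim V=\dim\End(V)=1$. After multiplying a basis vector of $V$ by a group-like, we obtain $y$ and $g$.

Next we show that $y^j\neq0$ for all $j$. We construct modules $X_j$ with successive composition factors $\e,\chi,\dots,\chi^{j-1}$, starting from the top, in which any two consecutive factors form a non-split extension. Put $X_1=k$. Given $X_j$, the map $\Ext^1(X_j,\chi^j)\to\Ext^1(\chi^{j-1},\chi^j)$ is onto, because $\Ext^2(\chi^i,\chi^j)=0$ for $i\neq j-1$. Its target is nonzero by the sequence above. Lifting a nonzero class gives $X_{j+1}$.

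The ideal $J$ acts nontrivially on any non-split extension of two distinct characters. By induction from the bottom, $J$ maps each term of our composition series onto the next. Hence $J^jX_{j+1}\neq0=J^{j+1}X_{j+1}$, and $y^j\neq0$.

Finally, lift $y$ and a transcendental element of $\O(T)$ to elements $\tilde y,\tilde a$ of $H$. The products $\tilde y^j\tilde a^i$ are linearly independent modulo $\bigcap J^j$. By \eqref{factor} this ideal is zero.
\end{proof}

The group $T^0$ acts rationally on $H$ by the Hopf automorphisms
$$\operatorname{Ad}_\tau(h)=\tau(h_1)h_2\tau^{-1}(h_3).$$
On $\gr H$ this action fixes $\O(T)$ and multiplies $y$ by $\tau(g)^{-1}$.

\begin{proposition}\label{caseI}
If $g$ is nontrivial on $T^0$, then $H\cong A(\Gamma,\psi,g)$ for some $\Gamma,\psi$.
\end{proposition}
\begin{proof}
Here $T^0$ is a torus, and it acts on the spaces $J^j/J^{j+1}$ by pairwise distinct characters. Since $\bigcap J^j=0$, the weight decomposition identifies $H$ with $\gr H$ as a Hopf algebra. The characteristic function of the open subgroup $T^0\langle\chi\rangle$ is then a central idempotent of $H$. So $T=T^0\langle\chi\rangle$. Thus $\O(T)=k\Gamma$ for a finitely generated abelian group $\Gamma$ of rank one. Since $\langle\chi\rangle$ is dense in $T$, the character $\psi=\chi|_\Gamma$ is injective.
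\end{proof}

For the rest of this section $g$ is trivial on $T^0$. Then
$$\bar K=\bigoplus_jy^j\O(T/T^0)$$
is a Hopf subalgebra of $\gr H$. Let $m$ be the order of the root of unity $\chi(g)$. By a \emph{Hopf derivation} we mean a derivation that is also a coderivation.

\begin{lemma}\label{der}
Let $O$ be $\O(T)$ or $\O(T/T^0)$. Let $\vartheta\neq0$ be a homogeneous Hopf derivation of $\bigoplus_jy^jO$ of degree $j>0$. Then $j=m$, $\sigma^m\neq\id$ on $O$, and $\vartheta$ is a scalar multiple of $[-,y^m]$.
\end{lemma}
\begin{proof}
We use the following consequence of the $q$-binomial formula. For $l\geqslant2$, the mixed terms of $\D(y^l)$ all vanish only when $l=m$.

Suppose first that $\vartheta(O)=0$. Then $\vartheta(y)=y^{j+1}b$ with $0\neq b\in O$, and its coproduct is $\vartheta(y)\otimes g+1\otimes\vartheta(y)$. This forces $j+1=m$, $b\in k$ and $g^{j+1}=g$. But then $\chi(g)^{m-1}=1$ with $m\geqslant2$, which is impossible. So Hopf derivations of positive degree are determined by their values on $O$.

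Now write $\vartheta(a)=y^jf(a)$ for $a\in O$, where $f\neq0$, and put $\lambda=\e f$. The coderivation rule shows that $\D(y^j)$ has no mixed terms, and that
$$f(a)=a_1\lambda(a_2),\qquad g^jf(a)=\lambda(a_1)a_2.$$
The derivation rule gives $\lambda(ab)=\lambda(a)\e(b)+\chi^j(a)\lambda(b)$.

If $\chi^j=\e$ on $O$, then $O=\O(T/T^0)$ is semisimple and $\lambda=0$, a contradiction. So $\chi^j\neq\e$. Then $\lambda(ab)=\lambda(ba)$ gives $\lambda=c(\chi^j-\e)$ with $c\neq0$. Hence $f=c(\sigma^j-\id)=g^jf$. The functions $\sigma^j(a)-a$ have no common zero, so $g^j=1$. Thus $y^j$ is primitive and $j=m$. The Hopf derivations $\vartheta$ and $c[-,y^m]$ agree on $O$, so they are equal.
\end{proof}

Let $\pi:H\to\O(T^0)$ be the natural map, and put
$$K=\{h\mid h_1\otimes\pi(h_2)=h\otimes1\},\qquad K'=\{h\mid\pi(h_1)\otimes h_2=1\otimes h\}.$$
These subalgebras are exchanged by $S$. We have $\D(K)\subseteq H\otimes K$ and $\D(K')\subseteq K'\otimes H$.

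In the primitive case, let $\theta(h)$ be the coefficient of $v$ in $\pi(h)$. Put $\partial_r(h)=h_1\theta(h_2)$ and $\partial_l(h)=\theta(h_1)h_2$. These are commuting locally nilpotent derivations with kernels $K$ and $K'$. Coassociativity gives
\begin{equation}\label{rules}
\D\partial_r=(\id\otimes\partial_r)\D,\qquad\D\partial_l=(\partial_l\otimes\id)\D,\qquad(\partial_r\otimes\id)\D=(\id\otimes\partial_l)\D.
\end{equation}

\begin{proposition}\label{hopf}
$K=K'$, so $K$ is a Hopf subalgebra. Moreover:

{\rm(a)} If $H$ is group-like, then $H=\bigoplus_{i\in\mathbb Z}H_i$ is strongly graded by subcoalgebras, with $H_0=K$ and $S(H_i)=H_{-i}$.

{\rm(b)} If $H$ is primitive, then $H=K[x;\delta]$ for an element $x$ with $\partial_r(x)=1$.
\end{proposition}
\begin{proof}
(a) The torus $T^0$ acts trivially on $\gr H$ through $\operatorname{Ad}$, hence trivially on $H$. So its left and right winding actions coincide, and $K=K'$. Their weight spaces $H_i$ are subcoalgebras with $S(H_i)=H_{-i}$. Choose $h\in H_i$ with $\pi(h)=v^i$. Then $1=h_1S(h_2)\in H_iH_{-i}$.

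(b) The map $\Theta=\partial_l-\partial_r$ generates the action $\operatorname{Ad}$. It is a locally nilpotent Hopf derivation, and $\Theta(J^i)\subseteq J^{i+1}$ for all $i$. If $\Theta=0$, then $K=K'$. Assume $\Theta\neq0$.

\emph{Claim 1. $\bar K$ has no nonzero Hopf derivation of positive degree.}

Let $j\geqslant1$ be maximal such that $\Theta(J^i)\subseteq J^{i+j}$ for all $i$. Then $\Theta$ induces a nonzero locally nilpotent Hopf derivation of $\gr H$ of degree $j$. By Lemma \ref{der} it is $c[-,y^m]$. Its $N$th power sends $a\in\O(T)$ to $c^Ny^{mN}(\sigma^m-\id)^N(a)$. So $\sigma^m$ is locally unipotent. On $\O(T/T^0)$ it has finite order, so there it is the identity. Lemma \ref{der} now gives the claim.

\emph{Claim 2. $\Theta(K)=0$.}

Let $\hat H$ be the $J$-adic completion, with filtration $F^i$. Let $\hat K$ be the kernel of $\partial_r$ on $\hat H$. On $\gr H$ the map $\partial_r$ is surjective with kernel $\bar K$. By successive approximation, $\gr\hat K=\bar K$ and there is $\hat x\in\hat H$ with $\partial_r\hat x=1$. Let $b$ run over lifts to $\hat K$ of a homogeneous basis of $\bar K$. The elements $b\hat x^l$ form a topological basis of $\hat H$ adapted to the filtration, and $\partial_r=d/d\hat x$ in this basis.

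On $\hat K$ we have $\Theta=\partial_l$, and this map preserves $\hat K$. Suppose it is nonzero. Let $j\geqslant1$ be maximal with $\Theta(\hat K\cap F^i)\subseteq F^{i+j}$ for all $i$. Take $b\in\hat K\cap F^i$. By \eqref{rules}, $\D(b)\in\hat H\hat\otimes\hat K$ and
$$(\partial_r\otimes\id)\D(b)=(\id\otimes\Theta)\D(b)\in F^{i+j}.$$
Integrating in the first factor, we get $\D(b)=p+p'$ with $p\in\hat K\hat\otimes\hat K$ and $p'\in F^{i+j}$. Since $\Theta$ raises the filtration of $\hat H$,
$$\D\Theta(b)\equiv(\Theta\otimes\id+\id\otimes\Theta)(p)\pmod{F^{i+j+1}}.$$
Also $p$ and $\D(b)$ agree modulo $F^{i+1}$. So $\Theta$ induces a nonzero Hopf derivation of $\bar K$ of degree $j$, contrary to Claim 1.

Claim 2 says that $K\subseteq K'$. Applying $S$ gives equality.

The set $I=K\cap\partial_r(H)$ is a nonzero ideal of $K$, and $\D(I)\subseteq K\otimes I$ by \eqref{rules}. Hence $I$ contains some $b$ with $\e(b)=1$, and $1=S(b_1)b_2\in I$. Choose $x$ with $\partial_r(x)=1$. Local nilpotence gives $H=\bigoplus_iKx^i$. The derivation $\delta=[x,-]$ preserves $K=\ker\partial_r$.
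\end{proof}

In case (a), the invertible $K$-bimodule $H_1$ defines an automorphism $\varphi$ of the center $Z(K)$ by $hc=\varphi(c)h$ for $h\in H_1$. Since $\e(H_1)\neq0$, we have $\e\varphi=\e$. The fixed points of $\varphi$ are central in $H$.

\begin{proposition}\label{K}
$K$ is of Taft, Liu or dihedral type. If $H$ is group-like, $\varphi$ has infinite order. If $H$ is primitive, $\delta(Z(K))\neq0$.
\end{proposition}
\begin{proof}
On both sides $H$ is a projective $K$-module having $K$ as a direct summand. So $K$ is noetherian, and it has finite global dimension by (F1).

In case (a), choose $x\in H_1$ whose image in $\O(T)$ is a unit. Then $x$ is regular by Proposition \ref{gr}. In both cases $\bigoplus_{i\geqslant0}Kx^i$ is a free $K$-module, so $\GK K\leqslant\GK H-1=1$. By (F2), $K$ is affine. It is therefore PI, and by (F3) it is a product of prime algebras.

The primitive central idempotent of $K$ on which $\e$ is $1$ is fixed by $\varphi$, respectively killed by $\delta$. It is thus central in $H$, and so $K$ is prime. As $H$ is not commutative, $K\neq k$. A prime Hopf algebra other than $k$ is infinite dimensional. So $\GK K=1$, and Theorem \ref{wld} applies.

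If the last two assertions failed, $H$ would have a transcendental central element. This contradicts Lemma \ref{center}.
\end{proof}

\section{Group-like case}

In this section $H$ is group-like. By Proposition \ref{caseI} we may assume that we are in the situation of Proposition \ref{hopf}(a). From here on, the letters $y,g,h,z,m$ have the meaning given to them for $K$ in Sections 2 and 3.

\begin{lemma}
$K$ is of Taft type.
\end{lemma}
\begin{proof}
In Liu type, $\e\varphi=\e$ forces $\varphi(z)=z^{\pm1}$. This contradicts Proposition \ref{K}.

Let $K$ be of dihedral type, and put $s=z+z^{-1}$. Let $\Sigma$ be the set of $c\in k$ for which $K/(s-c)$ is not simple. It is finite, being contained in the non-Azumaya locus. Since $H_1$ induces Morita equivalences between these fibers, the affine transformation defined by $\varphi$ permutes $\Sigma$. If $\Sigma$ has at least two points, $\varphi$ has finite order, again a contradiction.

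For $k\mathbb D$ we have $\pm2\in\Sigma$. For $D(m,d,\xi)$ let $\zeta^{md}=1$. In $K/(s-\zeta-\zeta^{-1})$ the normal element $y$ is nonzero, and it is nilpotent because $y^m=1-z^{md}$. So $\zeta+\zeta^{-1}\in\Sigma$. As $md\geqslant2$, this gives at least two points.
\end{proof}

\begin{lemma}\label{glike}
$H_1$ contains a group-like element.
\end{lemma}
\begin{proof}
Let $M$ be a simple right $H_1$-comodule. Then $E=\End_k(M)=M\otimes M^*$ is an $H$-comodule algebra with coefficients in $H_1S(H_1)\subseteq K$. Write $\rho$ for its coaction. If $0\neq f\in E$ and $\rho(f)=f\otimes a$ with $a$ group-like, then $\ker f$ is a subcomodule, so $f$ is invertible. By Schur's lemma, the $f$ with $\rho(f)=f\otimes1$ are the scalars.

The Hopf projection $K\to k\langle h\rangle$ grades $E$ by $\langle h\rangle$. For $f\neq0$ homogeneous of degree $a$ we have
$$\rho(f)=\sum_{i=0}^rf_i\otimes y^ig^{-i}a,\qquad f_r\neq0.$$
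Coassociativity gives $\rho(f_r)=f_r\otimes g^{-r}a$, so $f_r$ is invertible. Hence $\rho(f^N)$ has degree exactly $rN$ in $y$. Since $\dim E<\infty$, we must have $r=0$.

So every nonzero homogeneous element of $E$ is invertible, and the identity component is $k$. As $\langle h\rangle$ is cyclic, $E$ is commutative. Thus $\dim M=1$.
\end{proof}

\begin{theorem}\label{thmG}
If $H$ is group-like, then $H\cong A(\Gamma,\psi,g)$ for some $\Gamma,\psi,g$.
\end{theorem}
\begin{proof}
Let $u\in H_1$ be group-like. Then $H=\bigoplus_iKu^i$, and conjugation by $u$ is a Hopf automorphism of $K$.

The ideal $J$ contains no nonzero idempotent, because $\bigcap J^j=0$. So $\langle h\rangle$ embeds in the commutative algebra $H/J$, and $uhu^{-1}=h$. By Lemma \ref{coh}, $uyu^{-1}=qy+\alpha(1-g)$. The relation $yh=\xi hy$ forces $\alpha(1-g)=0$. Now $\varphi(y^n)=q^ny^n$, so $q$ is not a root of unity. Take $\Gamma=\langle h\rangle\times\langle u\rangle$, $\psi(h)=\xi^{-1}$ and $\psi(u)=q$.
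\end{proof}

\section{Primitive case}

Now let $H$ be primitive. The group $T^0$ has no nontrivial characters, so Proposition \ref{hopf}(b) applies and $H=K[x;\delta]$.

\begin{lemma}\label{shape}
Formulas \eqref{Dx} and \eqref{comp} hold, with $\kappa$ a central group-like element of $K$ and $w\in K\otimes K$ a $\kappa$-cocycle.
\end{lemma}
\begin{proof}
Put $\kappa=\partial_l(x)$. It lies in $K$, since $\partial_l$ and $\partial_r$ commute, and $\e(\kappa)=\e(\partial_rx)=1$. By \eqref{rules}, $\D(x)-1\otimes x\in H\otimes K$. As $\partial_l(K)=0$, it follows that $(\partial_r\otimes\id)\D(x)=1\otimes\kappa$. This gives \eqref{Dx} with $w\in K\otimes K$. Applying $\partial_l\otimes\id$ to \eqref{Dx} shows that $\kappa$ is group-like. Coassociativity says that $w$ is a $\kappa$-cocycle.

For $b\in K$, the element $\D\delta(b)=[\D(x),\D(b)]$ is the right side of \eqref{comp} plus $b_1x\otimes[\kappa,b_2]$. It lies in $K\otimes K$, so this last term vanishes. Hence $[\kappa,b]=0$, and \eqref{comp} holds.
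\end{proof}

We may rescale $x$. We may also replace $x$ by $x+b$ with $b\in K$, which changes $w$ by $d_\kappa(b)$. Neither change affects the condition $\delta(Z(K))\neq0$.

\begin{lemma}
$K$ is not of dihedral type.
\end{lemma}
\begin{proof}
Suppose it is. The center $k[z+z^{-1}]$ has only scalar units, so $\kappa=1$. Let $\delta_+$ be the part of $\delta$ that preserves the $\mathbb Z/2$-grading; it is a derivation. Take the $K_+\otimes K_+$ component of \eqref{comp} for $b=z$. Since $z$ is central in $K_+$, we get
$$\D\delta_+(z)=\delta_+(z)\otimes z+z\otimes\delta_+(z).$$
So $z^{-1}\delta_+(z)$ is a primitive element of $K_+$, and it is zero by Lemma \ref{coh}. But $\delta$ preserves $Z(K)\subseteq K_+$, so $\delta=\delta_+=0$ on $Z(K)$. This contradicts Proposition \ref{K}.
\end{proof}

\begin{proposition}\label{taft}
If $K=H(n,t,\xi)$, then $H\cong U(n,t,\xi)$.
\end{proposition}
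\begin{proof}
The only central group-like element is $1$, so $\kappa=1$. By Lemma \ref{coh} we may assume $w=\lambda W$ with $\lambda\in k$.

For $b=h$, formula \eqref{comp} reads $d_1(\delta(h)h^{-1})=\lambda(1-\xi^{-m})W$. By Lemma \ref{coh} both sides vanish, and $\delta(h)=\alpha y^mh$. If $\xi^m=1$, then $0=\delta(h^n)=n\alpha y^m$. If $\xi^m\neq1$, then $[y^m,h]=(1-\xi^{-m})y^mh$, and we subtract a multiple of the primitive element $y^m$ from $x$. In either case we reach $\delta(h)=0$ without changing $w$.

For $b=y$, formula \eqref{comp} and Lemma \ref{Wy} now give
$$d_g(\delta(y))=\lambda(y\otimes gy^m-y^m\otimes y).$$
Let $m\geqslant2$, and compare terms of degree $m+1$ in $y$. The part of $\delta(y)$ of that degree must be a scalar multiple of $y^{m+1}$, since otherwise the left side has a term of bidegree $(0,m+1)$. But
$$d_g(y^{m+1})=y\otimes gy^m+y^m\otimes y.$$
Hence $\lambda=0$. If $m=1$, then $W=0$.

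So $x$ is primitive and $\delta(y)\in P_g=ky+k(1-g)$. Since $\delta(y)h=\xi h\delta(y)$, we get $\delta(y)=cy$. Here $c\neq0$ by Proposition \ref{K}, and we replace $x$ by $x/c$.
\end{proof}

\begin{proposition}\label{liu}
If $K$ is of Liu type, then $H$ belongs to the family $C^-$ or to the family $C^+$.
\end{proposition}
\begin{proof}
Let $K=B(n,\omega,\gamma)$. As $\kappa$ is central, it is a power of $z$. By Lemma \ref{coh} we may assume $w=\lambda W$, where $\lambda=0$ unless $n\geqslant2$ and $\kappa=g^n$.

For a group-like $a$, formula \eqref{comp} says that $\delta(a)a^{-1}\in P_\kappa$. If $n\geqslant2$, then $\kappa\neq g$. So in all cases $P_\kappa=k(\kappa-1)$, and $\delta(a)=c(a)a(\kappa-1)$ with $c(a)\in k$. Since $\delta(z)\neq0$, we have $\kappa\neq1$ and $c(z)\neq0$.

Suppose $n=1$. Replacing $z$ by $z^{-1}$ if necessary, we have $\kappa=z^{-\omega'}$ with $\omega'\geqslant1$. After rescaling $x$ we obtain $C^-(1,\omega',1)$.

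Suppose $n\geqslant2$. From $g^n=z^\omega$ we get $nc(g)=\omega c(z)$. Rescale $x$ so that $c(g)=1$. Then \eqref{compy} holds. By \eqref{dy} and \eqref{Wy2} it has the solution $(\lambda-1+\lambda\kappa)y$. Since $P_{\kappa g}=k(1-\kappa g)$,
$$\delta(y)=(\lambda-1+\lambda\kappa)y+\alpha(1-\kappa g)\qquad(\alpha\in k).$$
Applying $\delta$ to $yg=\gamma gy$ gives $\delta(y)g=\gamma g\delta(y)$, so $\alpha=0$. Applying $\delta$ to $y^n=1-g^n$ gives
$$(\lambda-1+\lambda\kappa)(1-g^n)=g^n(1-\kappa).$$
If $\lambda=0$, this says that $\kappa=g^{-n}$, and $H\cong C^-(n,\omega,\gamma)$. If $\lambda\neq0$, then $\kappa=g^n$. Cancelling $1-\kappa$ gives $\lambda-1+\lambda\kappa=\kappa$, so $\lambda=1$. Thus $H\cong C^+(n,\omega,\gamma)$.
\end{proof}

We can now state the classification.

\begin{theorem}\label{main}
Let $H$ be an affine noetherian prime Hopf algebra of GK-dimension two which is AS-regular of global dimension two.

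{\rm(1)} $\io(H)=\infty$ if and only if $H$ is isomorphic as a Hopf algebra to one of
$$A(\Gamma,\psi,g),\qquad U(n,t,\xi),\qquad C^-(n,\omega,\gamma),\qquad C^+(n,\omega,\gamma).$$
In particular, $H$ is then pointed.

{\rm(2)} Suppose that $H$ has infinitely many isomorphism classes of finite dimensional simple modules. Then $H$ is PI if and only if $\io(H)<\infty$. Hence $H$ is either PI or one of the algebras in {\rm(1)}.
\end{theorem}
\begin{proof}
The equivalence in (2) is Theorem \ref{PI} together with (F3). By Proposition \ref{ex}, the four families consist of non-PI algebras satisfying (H) with infinitely many characters. So they have infinite integral order.

Conversely, let $\io(H)=\infty$. If $H$ is group-like, apply Theorem \ref{thmG}. If $H$ is primitive, then $K$ is of Taft or Liu type, and Proposition \ref{taft} or Proposition \ref{liu} applies.
\end{proof}

\end{document}
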